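\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\textnormal{\textsf{P}}}
\newcommand{\E}{\textnormal{\textsf{E}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\po}{P_\omega}
\newcommand{\eo}{E_\omega}

\begin{document}

\title[Collisions of subballistic RWRE]
{A short proof that any number of walkers meet infinitely often in a subballistic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ walkers move independently in a common random environment on $\Z$, in the transient regime with exponent $0<\kappa<1$. Devulder, Gantert and P\`ene proved that, for every $d$, all the walkers almost surely occupy the same site at infinitely many times. We give a short and self-contained proof of their theorem. It rests on optional stopping for an affine recursion and on an elementary inequality for renewal sequences.
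\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Background and main result}

The question whether independent random walks collide infinitely often goes back to P\'olya \cite{Polya}. For two simple random walks on a lattice, it is equivalent to recurrence. This equivalence fails on general graphs, see Krishnapur and Peres \cite{KP} and Barlow, Peres and Sousi \cite{BPS}.

For random walks in random environment (RWRE) on $\Z$, the recurrent case was treated by Gantert, Kochler and P\`ene \cite{GKP} and by Devulder, Gantert and P\`ene \cite{DGP18}. The latter authors then showed in \cite{DGP} that any number of \emph{transient} walkers can meet infinitely often. Building on the intermediate results of \cite{DGP}, Devulder \cite{D25} later added a simple random walk to the collisions when $\kappa<1/2$. The purpose of this note is to give a simpler proof of the theorem of \cite{DGP}.

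The \emph{environment} is an i.i.d.\ family $\omega=(\omega_x)_{x\in\Z}$ of $(0,1)$-valued random variables, with law $\p$ and expectation $\E$. Given $\omega$, a RWRE $(S_k)_{k\in\N}$, where $\N=\{0,1,\dots\}$, is a Markov chain which jumps from $y$ to $y+1$ with probability $\omega_y$, and to $y-1$ otherwise. When $S_0=x$, its \emph{quenched} law and expectation are written $\po^x$ and $\eo^x$. For $\mathbf x=(x_1,\dots,x_d)\in\Z^d$, let $\po^{\mathbf x}$ be the law of $d$ independent such chains $S^{(1)},\dots,S^{(d)}$ started from $x_1,\dots,x_d$. The \emph{annealed} law is $\mathbb P^{\mathbf x}(\cdot):=\int \po^{\mathbf x}(\cdot)\,\p(\mathrm d\omega)$.

With $\rho_x:=(1-\omega_x)/\omega_x$, the hypotheses are those of \cite{DGP}:
\begin{align}
&\p\big[\e_0\le\omega_0\le1-\e_0\big]=1\quad\text{for some }\e_0\in(0,1/2),\label{UE}\\
&\E(\log\rho_0)<0,\label{neg}\\
&\E(\rho_0^\kappa)=1\quad\text{for some }\kappa\in(0,1).\label{kappa}
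\end{align}
By Solomon \cite{Sol}, each walker then tends to $+\infty$ with zero speed. The law of $\log\rho_0$ is allowed to be arithmetic.

\begin{thm}[{\cite[Theorem 1.1]{DGP}}]\label{main}
Suppose that \eqref{UE}, \eqref{neg} and \eqref{kappa} hold. If $d\ge2$ and the coordinates of $\mathbf x\in\Z^d$ are all even or all odd, then
$$
\mathbb P^{\mathbf x}\big[S^{(1)}_k=S^{(2)}_k=\dots=S^{(d)}_k\text{ for infinitely many }k\big]=1 .
$$
\end{thm}

The proof in \cite{DGP} constructs a sequence of very deep valleys of the potential, controls their shape, and couples each walker with a stationary walk reflected in a valley. It uses the tail asymptotics of Cram\'er and Iglehart, a hitting time estimate of Enriquez, Sabot and Zindy, and two identities in law for conditioned random walks. None of these is needed below. We keep two ideas from \cite{DGP}: to look for one site and one time at which every walker is found with probability bounded below, and to conclude by a zero-one law.

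The sites we use are those which carry a fixed fraction of the expected occupation time. This phenomenon is well known. Gantert and Shi \cite{GS} proved that a walk with zero speed infinitely often spends a positive fraction of its time at one site. Peterson and Zeitouni \cite{PZ} obtained localization along a subsequence from one dominant crossing time. Dolgopyat and Goldsheid \cite{DG} studied expected occupation times through the same backward recursion as in Section~\ref{S3}, and proved Poisson limit theorems for them in the non-arithmetic case. We use none of these results: the weak estimate that we need has a direct proof.

\subsection{Outline of the proof and plan of the paper}

In Section~\ref{S2} we introduce numbers $R_n(x)$, $0\le x\le n$, which depend only on $\omega$. From $x$, the walk reaches $n+1$ before returning to $x$ with probability at most $1/R_n(x)$. The mean time needed to reach $n+1$ is at most $2Z_n+O(1)$, where $Z_n=\sum_x R_n(x)$.

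In Section~\ref{S3} we show, by applying optional stopping to three functions of one Markov chain, that $Z_n$ and $\max_xR_n(x)$ are both typically of order $n^{1/\kappa}$. Hence, for infinitely many $n$, there is a \emph{dominant site} $b_n$, at which $R_n(b_n)$ is comparable to $Z_n$.

In Section~\ref{S4}, the renewal equation shows that at a suitable time of order $Z_n$, each walker is at $b_n$ with probability bounded below. The bound does not depend on the starting point, and the theorem follows.

\section{Potential and hitting times}\label{S2}

The \emph{potential} $V:\Z\to\mathbb R$ is determined by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. Let $\tau(y):=\inf\{k\ge0: S_k=y\}$. The next two formulas are standard (see e.g.\ \cite[Section 2.1]{Z}), and we recall their proofs.

\begin{fact}
For every environment and all integers $b<c$ and $y$,
\begin{align}
\po^{b+1}\big[\tau(c)<\tau(b)\big]&=\Big(\sum_{z=b}^{c-1}e^{V(z)-V(b)}\Big)^{-1},\label{ruin}\\
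\eo^y\big[\tau(y+1)\big]&\le2\sum_{z\le y}e^{V(y)-V(z)}.\label{cross}
\end{align}
\end{fact}

\begin{proof}
The function $x\mapsto\sum_{z=b}^{x-1}e^{V(z)}$ is harmonic for the walk at each $x>b$, which gives \eqref{ruin}. For \eqref{cross}, reflect the walk at some $a<y$. The mean times $t_x$ to go from $x$ to $x+1$ are then finite, with $t_a=1$ and $t_x=1+(1-\omega_x)(t_{x-1}+t_x)$ for $x>a$. The last equation reads $\frac{t_x+1}{2}=1+\rho_x\frac{t_{x-1}+1}{2}$, so $t_y+1=2\sum_{z=a}^ye^{V(y)-V(z)}$. For the original walk, $\eo^y[\tau(y+1)\wedge\tau(a)]\le t_y$. Now let $a\to-\infty$.
\end{proof}

For $0\le x\le n$, we set
$$
R_n(x):=\sum_{y=x}^ne^{V(y)-V(x)},\qquad
Z_n:=\sum_{x=0}^nR_n(x),\qquad
M_n:=\max_{0\le x\le n}R_n(x).
$$
Note that $R_n(x)\ge1$, so $Z_n\ge n+1$. By \eqref{neg} and the law of large numbers, $\p$-almost surely,
\begin{equation}\label{series}
\sum_{y\ge0}e^{V(y)}<\infty\qquad\text{and}\qquad\sum_{z<0}e^{-V(z)}<\infty .
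\end{equation}
Sum \eqref{cross} over $x\le y\le n$, and separate the terms with $z\ge0$ from those with $z<0$. For $x\in\Z$ and $n\ge\max(x,0)$, this gives
\begin{equation}\label{hit}
\eo^x\big[\tau(n+1)\big]\le2Z_n+D(x),\qquad
D(x):=2\sum_{y\ge x}e^{V(y)}\sum_{z<0}e^{-V(z)} .
\end{equation}
The quantity $D(x)$ does not depend on $n$, and it is finite under \eqref{series}.

\section{Existence of dominant sites}\label{S3}

This section only concerns the environment.

\begin{lem}\label{three}
There is a constant $C<\infty$ such that, for all $n\ge1$ and $t>0$,
$$
\p[M_n>t]\le\frac{Cn}{t^\kappa},\qquad
\p[M_n\le t]\le\frac{Ct^\kappa}{n},\qquad
\E\big[Z_n\un_{\{M_n\le t\}}\big]\le Ct .
$$
\end{lem}

The recursion in the proof is that of the Shiryaev--Roberts statistic of change-point detection, where optional stopping at its passage times is a familiar tool, see Pollak \cite{Pol}. See also Rhee, Ryu and Seo \cite{RRS} for martingale estimates on the exit times of such recursions.

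\begin{proof}
Since $M_n\ge1$, the case $t<1$ is trivial, so let $t\ge1$. We have $R_n(n)=1$ and $R_n(x)=1+\rho_{x+1}R_n(x+1)$. As the $\rho_x$ are i.i.d., the vector $(R_n(n-k))_{0\le k\le n}$ has the same law as $(W_k)_{0\le k\le n}$, where
$$
W_0:=1,\qquad W_{k+1}:=1+\rho_{k+1}W_k .
$$
For this proof, we may thus take $M_n=\max_{k\le n}W_k$ and $Z_n=\sum_{k\le n}W_k$. Let
$$
\sigma:=n\wedge\inf\{k\ge 0:W_k>t\}.
$$
By \eqref{UE}, $\rho_k\ge\e_0$ and $1+\rho_k\le1/\e_0$. Since $\sigma\ge1$ and $W_{\sigma-1}\le t$, we get $1\le W_\sigma\le t/\e_0$. Also, $W_\sigma>t$ on $\{M_n>t\}$, whereas $\sigma=n$ on $\{M_n\le t\}$. For any continuous function $g$ on $(0,\infty)$, optional stopping gives
\begin{equation}\label{dynkin}
\E[g(W_\sigma)]-g(1)=\E\Big[\sum_{k<\sigma}Lg(W_k)\Big],
\qquad Lg(w):=\E[g(1+\rho_0w)]-g(w).
\end{equation}
The three inequalities correspond to three choices of $g$.

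\smallskip
\noindent{\bf (i)} Take $g(w)=w^\kappa$. Since $(1+\rho_0w)^\kappa\le1+\rho_0^\kappa w^\kappa$, \eqref{kappa} gives $Lg\le1$. Hence
$$
t^\kappa\,\p[M_n>t]\le\E[W_\sigma^\kappa]\le1+n .
$$

\noindent{\bf (ii)} Take $g(w)=w^\kappa-\delta\log w$ with $\delta:=\kappa\e_0^\kappa$. This function is nondecreasing on $[\e_0,\infty)$. So for $w\ge1$, by \eqref{kappa} and \eqref{neg},
$$
Lg(w)\ge\E[g(\rho_0w)]-g(w)=-\delta\,\E(\log\rho_0)=:\gamma>0 .
$$
Hence
$$
\gamma n\,\p[M_n\le t]\le\gamma\,\E[\sigma]\le\E[g(W_\sigma)]\le(t/\e_0)^\kappa .
$$

\noindent{\bf (iii)} Take $g(w)=w$. By \eqref{neg} and \eqref{kappa}, $\rho_0$ is not constant. As $\kappa<1$, Jensen's inequality gives $m:=\E(\rho_0)>\E(\rho_0^\kappa)^{1/\kappa}=1$. Since $Lg(w)\ge(m-1)w$, we obtain
$$
\E\big[Z_n\un_{\{M_n\le t\}}\big]\le t+\E\Big[\sum_{k<\sigma}W_k\Big]
\le t+\frac{\E[W_\sigma]}{m-1}\le t+\frac{t}{\e_0(m-1)} .\qedhere
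$$
\end{proof}

\begin{prop}\label{dominant}
We have $\liminf_{n\to\infty}Z_n/M_n<\infty$, $\p$-almost surely.
\end{prop}

\begin{proof}
Let $A\ge1$, $n\ge1$ and $s:=n^{1/\kappa}$. By Lemma~\ref{three} and the Markov inequality,
\begin{align*}
\p[Z_n>A^3M_n]
&\le\p[M_n>As]+\p[M_n\le s/A]+\p[M_n\le As,\ Z_n>A^2s]\\
&\le CA^{-\kappa}+CA^{-\kappa}+CA^{-1}.
\end{align*}
By Fatou's lemma, $\p[\liminf_nZ_n/M_n>A^3]\le3CA^{-\kappa}$. Let $A\to\infty$.
\end{proof}

\section{Quenched estimates and proof of the theorem}\label{S4}

In this section, $\omega$ is a fixed environment with values in $[\e_0,1-\e_0]$.

\subsection{A renewal inequality}

For a walk started at $b$, let $\tau^+:=\inf\{k\ge1:S_k=b\}$, which is even or infinite. Lower bounds of the following kind are classical for renewal sequences, see e.g.\ Bloomfield \cite{Blo}.

\begin{lem}\label{renewal}
For all $b\in\Z$ and $k\in\N$,
$$
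\po^b[S_{2k}=b]\ge\exp\Big(-\frac1{\e_0}\sum_{j=1}^k\po^b[\tau^+>2j]\Big).
$$
\end{lem}

\begin{proof}
Set $u_k:=\po^b[S_{2k}=b]$ and $F_k:=\po^b[\tau^+\le2k]$. Then $u_0=1$ and, for $k\ge1$,
$$
u_k=\sum_{j=1}^k\po^b[\tau^+=2j]\,u_{k-j}\ge F_k\min_{0\le i<k}u_i .
$$
By induction, $u_k\ge F_1F_2\cdots F_k$. Moreover, for $j\ge1$,
$$
F_j\ge F_1=\omega_b(1-\omega_{b+1})+(1-\omega_b)\omega_{b-1}\ge\e_0,
$$
so $\log F_j\ge-(1-F_j)/F_j\ge-(1-F_j)/\e_0$.
\end{proof}

\subsection{Probability of being at a given site}

\begin{prop}\label{local}
Let $0\le b\le n$ and $x\le b$. Let $T$ be an integer with the parity of $b-x$, such that $T\ge2\eo^x[\tau(n+1)]$. Then
$$
\po^x[S_T=b]\ge\frac12\exp\Big(-\frac{T}{\e_0R_n(b)}\Big).
$$
\end{prop}

\begin{proof}
Write $\theta:=\tau(n+1)$. By the strong Markov property,
\begin{equation}\label{split}
\eo^x[\tau(b)]+\eo^b[\theta]=\eo^x[\theta]\le T/2 .
\end{equation}
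Let $q:=\po^b[\theta<\tau^+]$. By \eqref{ruin}, $q=\omega_b/R_n(b)\le1/R_n(b)$. The strong Markov property at $\tau^+$ gives $\eo^b[\theta]=\eo^b[\tau^+\wedge\theta]+(1-q)\eo^b[\theta]$. All terms are finite, so
$$
\eo^b[\tau^+\wedge\theta]=q\,\eo^b[\theta]\le qT/2 .
$$
If $\tau^+>2j$, then $\tau^+\wedge\theta>2j$ or $\theta<\tau^+$. Thus, for $0\le 2k\le T$,
$$
\sum_{j=1}^k\po^b[\tau^+>2j]\le\eo^b[\tau^+\wedge\theta]+kq\le qT\le\frac T{R_n(b)} .
$$
By Lemma~\ref{renewal}, $\po^b[S_\ell=b]\ge\exp\big(-T/(\e_0R_n(b))\big)$ for every even $\ell\in[0,T]$.

Finally, $\po^x[\tau(b)\le T]\ge1/2$ by \eqref{split} and the Markov inequality. On this event $T-\tau(b)$ is even, so the strong Markov property at $\tau(b)$ completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an environment with values in $[\e_0,1-\e_0]$ which satisfies \eqref{series} and the conclusion of Proposition~\ref{dominant}. Almost every environment has these properties. There are then a number $K=K(\omega)<\infty$, an infinite set $\mathcal N$ of positive integers, and sites $b_n\in[0,n]$ such that
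$$
Z_n\le K\,R_n(b_n),\qquad n\in\mathcal N .
$$
Since $Z_n\ge n+1$, we have $R_n(b_n)\to\infty$ along $\mathcal N$. On the other hand, $\sup_nR_n(x)<\infty$ for each fixed $x\ge0$, by \eqref{series}. Hence $b_n\to\infty$ along $\mathcal N$.

Let $\mathcal D:=(2\Z)^d\cup(2\Z+1)^d$, and let $\mathcal E$ be the event that the $d$ walkers meet infinitely often. Take any $\mathbf x\in\mathcal D$. For $n\in\mathcal N$, choose an integer $T_n\in[5Z_n,6Z_n]$ with the parity of $b_n-x_1$, which is possible as $Z_n\ge2$. For all large $n\in\mathcal N$ and all $1\le j\le d$, we have $x_j\le b_n$ and, by \eqref{hit},
$$
2\eo^{x_j}[\tau(n+1)]\le4Z_n+2D(x_j)\le T_n .
$$
So Proposition~\ref{local} and the independence of the walkers give, for these $n$,
$$
\po^{\mathbf x}\big[S^{(1)}_{T_n}=\dots=S^{(d)}_{T_n}=b_n\big]
\ge\Big(\frac12e^{-6K/\e_0}\Big)^d=:c>0 .
$$
As $T_n\to\infty$, it follows that $\po^{\mathbf x}[\mathcal E]\ge c$. This holds for every $\mathbf x\in\mathcal D$, with the same $c$.

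We finish as in \cite{DGP}. The Markov chain $\mathbf S_k:=(S_k^{(1)},\dots,S_k^{(d)})$ stays in $\mathcal D$, and the event $\mathcal E$ is shift-invariant. Therefore, for every $k$,
$$
\po^{\mathbf x}[\mathcal E\mid\mathbf S_0,\dots,\mathbf S_k]=\po^{\mathbf S_k}[\mathcal E]\ge c .
$$
By L\'evy's zero-one law, the left-hand side converges $\po^{\mathbf x}$-almost surely to $\un_{\mathcal E}$. Thus $\po^{\mathbf x}[\mathcal E]=1$, and integrating over $\omega$ proves the theorem.
\end{proof}

\end{document}
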